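\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\sd}{\mathbf{i}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Positive traces on quantum cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the positive traces on quantum cluster varieties of Dynkin type, and on every full rank quantum upper cluster algebra whose quiver can be emptied by mutations and removals of sources. Up to scale there is exactly one for each unitary character of the center, and it is given by the infrared formula for the Schur index. This solves a problem of Gaiotto and Teschner for these algebras.
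\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Positive traces}

Quantum cluster varieties were defined by Fock and Goncharov~\cite{ensembles,dilog}. One starts from a \emph{seed}, that is, a lattice $\Gamma$ carrying a skew-symmetric form and a finite set of vectors~$e_j$. The seed determines a quiver and a quantum torus with basis $X_\gamma$ ($\gamma\in\Gamma$). Inside the torus lies the algebra $\A$ of \emph{regular functions}, whose elements are the Laurent polynomials that remain Laurent after any sequence of mutations. The simplest examples come from triangulations of a disk with marked points on its boundary. In these examples $\A$ contains the quantum canonical functions that Allegretti constructed using skein theory~\cite{Allegretti}.

Throughout the paper, the quantum parameter is a real number $q$ with $0<q<1$. The seeds that we consider carry a distinguished product of quantum dilogarithms $S=\sum_\gamma S_\gamma X_\gamma$, called the \emph{spectrum generator}. Conjugation by~$S$, combined with the map $X_\gamma\mapsto X_{-\gamma}$ and with complex conjugation, gives an antilinear automorphism $\rho$ of~$\A$. This is the Donaldson-Thomas transformation~\cite{KS,Keller,GS}. A \emph{positive trace} is a linear map $T:\A\rightarrow\mathbb{C}$ such that
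\[
T(a\rho(a))\geq0\qquad\text{for all }a\in\A.
\]
Any such map satisfies $T(ab)=T(b\rho^2(a))$. It defines an inner product on~$\A$ for which left multiplication by~$a$ is adjoint to right multiplication by~$\rho(a)$.

Gaiotto and Teschner~\cite{GT} use such inner products to quantize complex phase spaces, in a procedure that they call Schur quantization. When $\A$ is the algebra of line defects of a four-dimensional $\mathcal{N}=2$ field theory, physics predicts that the Schur index with line defects inserted is a positive trace. C\'ordova, Gaiotto, and Shao~\cite{CS,CGS} proposed a formula for this index. Let $\Gamma_0$ be the kernel of the form, and let $Z$ be the compact torus of unitary characters of~$\Gamma_0$. Up to a constant factor, their formula reads
\begin{equation}
\label{eq:index}
T_z(a)=\sum_{\kappa\in\Gamma_0}\sum_{\gamma\in\Gamma}z(\kappa)\,S_\gamma\,(aS)_{\gamma+\kappa}\qquad(z\in Z),
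\end{equation}
where $(aS)_\gamma$ is the coefficient of $X_\gamma$ in~$aS$.

The problem of describing the cone of all positive traces is raised in~\cite{GT}. One would like to know that positivity alone characterizes the Schur index. There are two things to prove: the series~\eqref{eq:index} must converge to a positive trace, and there must be no others. For the disk, the answer is as follows.

\begin{theorem}
\label{thm:introdisk}
Let $\A$ be the algebra of regular functions on the quantum cluster Poisson variety of a disk with $N\geq4$ marked points.
\begin{enumerate}
\item The series~\eqref{eq:index} converges absolutely and defines a nonzero positive trace, which does not depend on the triangulation.
\item If $N$ is odd, then $Z$ is a point, and every positive trace is a multiple of this one.
\item If $N$ is even, then $Z$ is a circle, and the positive traces are the integrals $\int T_z\,d\mu(z)$ against finite positive measures on~$Z$.
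\end{enumerate}
\end{theorem}

The earlier classification results that we know of concern gauge theories of rank one. Klyuev~\cite{Klyuev1,Klyuev2} described the positive traces on generalized $q$-Weyl algebras and proved uniqueness for the automorphism that occurs in the Schur index. Klyuev and Vulakh~\cite{KV} treated certain Coulomb branches for~$SL_2$, and the additive analog of the problem was studied by Etingof, Klyuev, Rains, and Stryker~\cite{EKRS}. The method in that line of work is to represent a trace by a weight function on a commutative subalgebra. The method below uses no such representation and places no bound on the rank.

\subsection{The general case and the symplectic double}

Let $\mathcal{P}'$ be the class of quivers that can be reduced to the empty quiver by mutations and removals of sources~\cite{BM}. It contains the acyclic quivers and, more generally, the Banff quivers~\cite{Mullerlocal,EJ}. Among these are the quivers of Grassmannians and positroid varieties~\cite{MS}, and the quivers of connected unpunctured surfaces with at least two marked points~\cite{Mullerlocal}. We say that a seed has \emph{full rank} if no nonzero linear combination of the~$e_j$ lies in~$\Gamma_0$. This holds for the seeds of skew-symmetric quantum cluster algebras in the sense of Berenstein and Zelevinsky~\cite{BZ}. Our main result is the following.

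\begin{theorem}
\label{thm:main}
Consider a seed which either has full rank and a quiver in~$\mathcal{P}'$, or has arbitrary rank and a quiver mutation equivalent to an oriented forest. Then the following hold.
\begin{enumerate}
\item For every $z\in Z$, the series~\eqref{eq:index} converges absolutely and defines a nonzero positive trace, which is invariant under mutation.
\item Every positive trace on $\A$ equals $\int_ZT_z\,d\mu(z)$ for a unique finite positive measure~$\mu$.
\item Up to scale, $T_z$ is the only positive trace with $T(X_\kappa a)=z(\kappa)T(a)$ for all $\kappa\in\Gamma_0$ and $a\in\A$.
\item The Hilbert space defined by $T_z$ is $\ell^2(\Gamma/\Gamma_0)$. The left and right actions of $\A$ on it are jointly irreducible in the sense of Corollary~\ref{cor:irreducible}.
\end{enumerate}
\end{theorem}

The second alternative covers all simply laced Dynkin types, and so all Argyres-Douglas theories of type $(A_1,G)$, with or without flavor symmetry. The first includes many quivers of wild type.

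The proof has a parallel in~\cite{Allegretti}. There the quantum symplectic double of Fock and Goncharov is realized by tensoring a quantum cluster algebra with its mirror image. Each of the extra coordinates $B_j$ of the double is a cluster variable paired with its own mirror image, and these coordinates commute because the two commutation factors cancel. A positive trace produces the same structure, with the mirror copy of $\A$ acting by adjoints. The role of $B_j$ is played by the operator
\[
\Delta_x(b)=x\,b\,\rho(x)
\]
attached to a cluster monomial~$x$. These operators are positive, and $\Delta_x(1)$ is a quantum $F$-polynomial. When $x$ corresponds to a source of the quiver, we show that positivity forces the sequence $\Delta_x^n(1)$ to be bounded. Its limit defines a positive trace for the quiver with the source removed, and the original trace can be recovered from the new one.

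Several other ingredients have appeared before. The representation on $\ell^2(\Gamma)$ and its mutation intertwiners are discussed in~\cite{GT}, as complex analogs of the constructions in~\cite{dilog}. The formula expressing one trace in terms of the other is an instance of the renormalization group formula proposed by Ambrosino and Gaiotto~\cite{AG}. What we prove is that \emph{every} positive trace obeys it. The induction on sources is modeled on Muller's treatment of locally acyclic cluster algebras~\cite{Mullerlocal}.

We do not solve the problem of~\cite{GT} for all field theories. Our results leave open the quivers outside~$\mathcal{P}'$ and the skein algebras of closed surfaces. For a seed with quiver in~$\mathcal{P}'$ which is not of full rank, we always obtain convergence and positivity, but we prove uniqueness only when the seed is reducible in the sense of Definition~\ref{def:reducible}.

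\subsection{Organization}

Section~\ref{sec:varieties} sets up the algebras and states the facts from cluster theory that we quote. Section~\ref{sec:traces} contains two estimates valid for an arbitrary positive trace. In Section~\ref{sec:construction}, we show that~\eqref{eq:index} is a positive trace. In Section~\ref{sec:descent}, we pass from a trace on~$\A$ to a trace for a smaller quiver and prove the two theorems. Appendix~\ref{app:mutation} computes the effect of a mutation on the series~$aS$.

\section{Quantum cluster varieties}
\label{sec:varieties}

\subsection{Seeds and mutations}

\begin{definition}
A \emph{seed} $\sd$ consists of a lattice $\Gamma$, a $\mathbb{Q}$-valued skew-symmetric form $(\cdot,\cdot)$ on~$\Gamma$, and linearly independent vectors $e_j\in\Gamma$ ($j\in J$) such that $(e_j,\Gamma)\subset\ZZ$.
\end{definition}

Put $[n]_+=\max(n,0)$. The \emph{quiver} of $\sd$ has vertex set~$J$ and $[(e_i,e_j)]_+$ arrows from $i$ to~$j$. Thus $k$ is a \emph{source} if $(e_k,e_j)\geq0$ for all~$j$. We write $C(\sd)$ for the set of nonnegative integer combinations of the~$e_j$. For $K\subset J$, the seed $\sd\setminus K$ has the same lattice and form, and retains the $e_j$ with $j\notin K$.

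The seed has full rank exactly when, for every $k\in J$, there is an $m\in\Gamma$ with $(m,e_k)>0$ and $(m,e_j)=0$ for $j\neq k$. Any seed can be given full rank by enlarging the lattice to
\begin{equation}
\label{eq:double}
\widetilde\Gamma=\Gamma\oplus\bigoplus_{j\in J}\ZZ f_j.
\end{equation}
Here we set $(f_i,f_j)=0$, and we take $(f_i,\cdot)$ on $\Gamma$ to be any rational linear function with $(f_i,e_j)=\delta_{ij}$. This is a version of the lattice of the symplectic double.

\begin{definition}
For $k\in J$, the \emph{mutation} $\mu_k^\pm$ replaces $e_k$ by $-e_k$ and replaces $e_j$ by $e_j+[\pm(e_j,e_k)]_+e_k$ for $j\neq k$.
\end{definition}

The operations $\mu_k^+$ and $\mu_k^-$ are mutually inverse, and both act on the quiver by the usual mutation. At a source, $\mu_k^+$ only changes the sign of~$e_k$. At a sink, the same is true of~$\mu_k^-$.

\subsection{Regular functions}

The \emph{quantum torus} of $\sd$ is the complex algebra with basis $X_\gamma$ and product
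\[
X_\gamma X_\delta=q^{(\gamma,\delta)}X_{\gamma+\delta}.
\]
We abbreviate $X_{e_j}$ to~$X_j$. We also use the completion consisting of series supported in finitely many translates of~$C(\sd)$. The \emph{quantum dilogarithm} is the power series
\[
\Psi(y)=\prod_{p\geq1}(1+q^{2p-1}y)^{-1}.
\]
It satisfies $\Psi(q^2y)=(1+qy)\Psi(y)$.

\begin{definition}
Regard $q$ for a moment as a formal variable, and take coefficients in $\ZZ[q^{\pm1/D}]$, where $D$ is a denominator for the form. A Laurent polynomial $a$ is \emph{regular at}~$j$ if $\Psi(X_j)^{-1}a\Psi(X_j)$ is again a Laurent polynomial. The algebra $\A=\A(\sd)$ is the complex span of the values, at our real~$q$, of the Laurent polynomials that are regular at every $j\in J$.
\end{definition}

By the functional equation for~$\Psi$, a monomial $X_\gamma$ is regular at $j$ whenever $(\gamma,e_j)\geq0$. The next result shows that the elements of $\A$ remain Laurent under all mutations.

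\begin{theorem}[\cite{BZ}, Theorem~5.1]
\label{thm:BZ}
If $\sd'=\mu_k^+\sd$, then $a\mapsto a'=\Psi(X_k)^{-1}a\Psi(X_k)$ is an isomorphism $\A(\sd)\rightarrow\A(\sd')$.
\end{theorem}

The theorem in~\cite{BZ} is the mutation invariance of the quantum upper bound. It applies to the lattice~\eqref{eq:double}, and the statement for $\Gamma$ follows by restricting to polynomials supported in~$\Gamma$.

\subsection{The Donaldson-Thomas transformation}

Starting from $\sd$, mutate at a sequence of vertices according to the following rule. If the current vector $c$ at the chosen vertex lies in~$C(\sd)$, apply $\mu^+$ and record the factor~$\Psi(X_c)$. If it lies in~$-C(\sd)$, apply $\mu^-$ and record the factor~$\Psi(X_{-c})^{-1}$. By sign coherence~\cite{DWZ}, every vector that arises is of one of these two kinds. The sequence is \emph{reddening} if all of the final vectors lie in~$-C(\sd)$. They are then the vectors $-e_j$ in some order~\cite{BDP}. The \emph{spectrum generator} $S=S(\sd)$ is the product of the recorded factors from left to right. Its coefficients are real.

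\begin{theorem}[\cite{KS,Keller,Mullergreen,DM}]
\label{thm:S}
Suppose $\sd$ has a reddening sequence.
\begin{enumerate}
\item The series $S(\sd)$ does not depend on the sequence.
\item Every seed obtained from $\sd$ by mutations has a reddening sequence.
\item If $\sd'=\mu_k^+\sd$, then there is a series $S^\circ$ supported in $C(\sd)\cap C(\sd')$ such that
\[
S(\sd)=\Psi(X_k)S^\circ,\qquad S(\sd')=S^\circ\Psi(X_k^{-1}).
\]
\end{enumerate}
\end{theorem}

Part~3 expresses the mutation invariance of the quantum cluster scattering diagram (see the appendix of~\cite{DM}). Indeed, $S(\sd)$ is the path-ordered product from the positive chamber to the negative one. The diagrams of $\sd$ and $\sd'$ agree on the half-space $e_k<0$, and $S^\circ$ is the product along a path in this half-space from the positive chamber of~$\sd'$ to the negative chamber of~$\sd$.

Let $\iota$ be the antilinear automorphism of the quantum torus that sends $X_\gamma$ to~$X_{-\gamma}$.

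\begin{definition}
For $a\in\A$, we define $\rho(a)$ by the equation
\begin{equation}
\label{eq:rho}
\rho(a)S=S\iota(a).
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:rho}
The map $\rho$ is an antilinear automorphism of~$\A$, and it commutes with the isomorphisms of Theorem~\ref{thm:BZ}.
\end{proposition}

\begin{proof}
Let $-\sd$ be the seed with vectors $-e_j$. Applying Theorem~\ref{thm:BZ} along a reddening sequence gives $\A(\sd)=S\A(-\sd)S^{-1}$. Since $\A(-\sd)=\iota(\A(\sd))$, the first claim follows.

For the second, let $\rho'$ be the automorphism attached to $\sd'$, and put $b'=\rho'(a')$. From $a\Psi(X_k)=\Psi(X_k)a'$ we get $\iota(a)\Psi(X_k^{-1})=\Psi(X_k^{-1})\iota(a')$. Hence
\[
b'S^\circ\Psi(X_k^{-1})=S^\circ\Psi(X_k^{-1})\iota(a')=S^\circ\iota(a)\Psi(X_k^{-1}),
\]
and so $b'S^\circ=S^\circ\iota(a)$. This identity makes sense in the completions for both seeds. Multiplying it on the left by $\Psi(X_k)$ gives $bS=S\iota(a)$, where $b\in\A(\sd)$ corresponds to~$b'$.
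\end{proof}

\subsection{Removing vertices}
\label{sec:removing}

Let $m\in\Gamma$ satisfy $(m,e_j)\geq0$ for all~$j$. We put
\[
x=X_m,\qquad N_k=(m,e_k),\qquad K=\{k\in J:N_k>0\},\qquad\sd^\flat=\sd\setminus K.
\]
Objects attached to $\sd^\flat$ will carry the symbol~$\flat$. We grade the quantum torus by giving $X_\gamma$ the \emph{degree} $(m,\gamma)$, and write $a_d$ for the component of degree~$d$ of a series~$a$. An element $a$ of degree $d$ satisfies $xa=q^{2d}ax$.

\begin{lemma}
\label{lem:localization}
We have $x\in\A\subset\A^\flat$ and $x^{-1}\in\A^\flat$. If $a\in\A^\flat$, then every $a_d$ lies in~$\A^\flat$, and $ax^r,x^ra\in\A$ for all large~$r$.
\end{lemma}

\begin{proof}
The first statement is immediate from the definitions. Regularity at $j$ is a separate condition on each coset of~$\ZZ e_j$. For $j\notin K$, the degree is constant on such a coset, and $x$ commutes with~$X_j$. Thus regularity at $j$ passes to homogeneous components and is preserved under multiplication by~$x^{\pm1}$. For large~$r$, every monomial $X_\gamma$ of $ax^r$ or $x^ra$ satisfies $(\gamma,e_k)\geq0$ for all $k\in K$, which gives regularity at these vertices.
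\end{proof}

\begin{lemma}
\label{lem:source}
Let $k$ be a source. If $\sd\setminus\{k\}$ has a reddening sequence, then so does~$\sd$, and $S(\sd)=\Psi(X_k)S(\sd\setminus\{k\})$.
\end{lemma}

\begin{proof}
Mutate first at~$k$, which does not change the other vectors, and then follow a reddening sequence for $\sd\setminus\{k\}$. The later steps add combinations of the $e_j$ with $j\neq k$ to the vector~$-e_k$. By sign coherence, this vector stays in~$-C(\sd)$.
\end{proof}

In particular, every seed with quiver in $\mathcal{P}'$ has a reddening sequence.

\begin{definition}
The vector $m$ is \emph{admissible} if $K$ is nonempty and one of the following holds.
\begin{itemize}
\item[(A)] $K$ consists of a single source.
\item[(B)] No arrow of the quiver meets a vertex of~$K$.
\end{itemize}
For admissible $m$, we put $\Theta=\prod_{k\in K}\Psi(X_k)$.
\end{definition}

Whenever we speak of an admissible vector, we assume that $\sd^\flat$ has a reddening sequence.

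\begin{lemma}
\label{lem:admissible}
Let $m$ be admissible.
\begin{enumerate}
\item We have $S=\Theta S^\flat$, and $\rho(a)\Theta=\Theta\rho^\flat(a)$ for $a\in\A$.
\item We have $\rho^\flat(x)=x^{-1}$, and $\rho^\flat$ sends degree $d$ to degree~$-d$.
\item The $X_k$ with $k\in K$ lie in~$\A$. The degrees occurring in $\Theta$ are nonnegative integers, $\Theta_0=1$, and every $\Theta_d$ lies in~$\A$.
\item For $n\geq1$, we have
\[
x^n\rho(x)^n=\prod_{k\in K}\prod_{p=1}^{nN_k}(1+q^{2p-1}X_k),\qquad
\rho(x)^nx^n=\prod_{k\in K}\prod_{p=1}^{nN_k}(1+q^{1-2p}X_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply Lemma~\ref{lem:source} to each vertex of $K$, and then use~\eqref{eq:rho}.

2. The element $x$ commutes with~$S^\flat$, so $\rho^\flat(x)=x^{-1}$. Now apply $\rho^\flat$ to $xa=q^{2d}ax$.

3. For $k\in K$, we have $(e_k,e_j)\geq0$ for all $j$, and $X_k$ has degree $N_k\geq1$.

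4. By parts 1 and~2, we have $x^n\rho(x)^n=(x^n\Theta x^{-n})\Theta^{-1}=\prod_k\Psi(q^{2nN_k}X_k)/\Psi(X_k)$. This is the first formula, and conjugating it by $x^{-n}$ gives the second.
\end{proof}

In case~(A), the two products in part~4 are \emph{coprime} polynomials in the single variable~$X_k$.

\subsection{Reducible seeds}

\begin{definition}
\label{def:reducible}
A seed is \emph{trivial} if every $e_j$ lies in~$\Gamma_0$. It is \emph{reducible} if it can be made trivial by finitely many steps, each of which is a mutation or a passage $\sd\mapsto\sd^\flat$ defined by an admissible vector.
\end{definition}

The quiver of a reducible seed belongs to~$\mathcal{P}'$, since an isolated vertex is a source.

\begin{proposition}
\label{prop:reducible}
The seeds in Theorem~\ref{thm:main} are reducible.
\end{proposition}

\begin{proof}
Full rank is preserved by mutations and by removing vertices, and it provides an admissible vector for every source. This settles the first alternative.

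Suppose next that the quiver is an oriented forest with at least one arrow. Choose a leaf $l$, with neighbor~$k$. Any two orientations of a forest are related by mutations at sources and sinks, so we may assume that $k$ is a source. Then $m=-e_l$ is admissible with $K=\{k\}$, and the quiver of $\sd^\flat$ is a smaller forest.

Finally, suppose that there are no arrows and the seed is not trivial. Choose $m\in\Gamma$ which pairs nontrivially with some~$e_j$. After mutating at every $j$ with $(m,e_j)<0$, the vector $m$ is admissible of type~(B). We conclude by induction on the number of vertices.
\end{proof}

For a disk with $N$ marked points, the lattice of the cluster Poisson variety has the $e_j$ as a basis, indexed by the internal edges of a triangulation~\cite{Allegretti}. If all internal edges share a vertex, then the quiver is of type~$A_{N-3}$. Hence the seed is reducible, and $\Gamma_0$ has rank $0$ for odd~$N$ and rank $1$ for even~$N$.

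\section{Positive traces and the double}
\label{sec:traces}

\subsection{Realization of the double}

Fix a positive trace $T$ on~$\A$, and put
\[
\langle a,b\rangle=T(b\rho(a)).
\]
This form is antilinear in~$a$ and positive semidefinite, and therefore Hermitian. We write $\|\cdot\|$ for the associated seminorm and $H$ for the Hilbert space obtained by dividing out null vectors and completing. Since $\rho$ is multiplicative, we have
\begin{equation}
\label{eq:adjoint}
\langle ab,c\rangle=\langle b,c\rho(a)\rangle.
\end{equation}
In particular, $T(ab)=\langle1,ab\rangle=\langle\rho(a),b\rangle=T(b\rho^2(a))$. By~\eqref{eq:adjoint} and the Cauchy-Schwarz inequality, the null vectors form a two-sided ideal. For $a\in\A$, define an operator on $\A$ by
\[
\Delta_a(b)=ab\rho(a).
\]

\begin{lemma}
\label{lem:basic}
Let $a,b,c\in\A$, and let $\lambda>0$.
\begin{enumerate}
\item The operator $\Delta_a$ is symmetric, $\Delta_a^n=\Delta_{a^n}$, and $\langle b,\Delta_ab\rangle=\|ab\|^2=\|b\rho(a)\|^2$.
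\item If $ab=\lambda ba$, then $\Delta_a\Delta_b=\Delta_b\Delta_a=\lambda\Delta_{ba}$ and $\Delta_a(bc)=\lambda b\Delta_a(c)$.
\item The numbers $m_n=\langle b,(\lambda\Delta_a)^nb\rangle$ satisfy $m_{n+1}^2\leq m_nm_{n+2}$. If the sequence $(\lambda\Delta_a)^nb$ is bounded, then it converges in~$H$ and its norms are nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This follows from~\eqref{eq:adjoint}.

2. We have $\Delta_a\Delta_b(c)=ab\,c\,\rho(ba)$ and $\Delta_b\Delta_a(c)=ba\,c\,\rho(ab)$. The last identity is clear.

3. Apply the Cauchy-Schwarz inequality for the semidefinite form $\langle\cdot,\Delta_a^n\,\cdot\rangle$ to the vectors $b$ and~$\Delta_ab$. If the sequence is bounded, then so are the~$m_n$. A bounded log-convex sequence is nonincreasing, and hence convergent. Now use $\|(\lambda\Delta_a)^nb\|^2=m_{2n}$ and
\[
\|(\lambda\Delta_a)^nb-(\lambda\Delta_a)^lb\|^2=m_{2n}-2m_{n+l}+m_{2l}.\qedhere
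\]
\end{proof}

Part~2 gives the commutation relations of the symplectic double: the operators attached to the monomials in $\A$ commute with each other, and they $q$-commute with multiplication by these monomials.

\subsection{Boundedness}

For the rest of this section, we fix an admissible vector and use the notation of Section~\ref{sec:removing}. We write $\Delta=\Delta_x$. The following estimate is the main step in the proof of uniqueness.

\begin{proposition}
\label{prop:bounded}
The sequence $\Delta^n1$ is bounded.
\end{proposition}

\begin{proof}
In case~(B), each $X_k$ with $k\in K$ commutes with~$S$, and so $\rho(X_k)=X_k^{-1}$. If $b$ is a polynomial in these variables, then
\begin{equation}
\label{eq:isometry}
\|X_kb\|^2=\langle b,X_kbX_k^{-1}\rangle=\|b\|^2.
\end{equation}
Lemma~\ref{lem:admissible} now gives $\|\Delta^n1\|\leq\|1\|\prod_{p\geq1}(1+q^{2p-1})^{|K|}$.

In case~(A), write $y=X_k$, $N=N_k$, and $\tau=q^{2N}<1$. Then $xy=\tau yx$ and
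\[
\Delta1=1+c_1y+\dots+c_Ny^N,\qquad c_N>0.
\]
By Lemma~\ref{lem:basic}, the formula $\|b\|_{n,l}^2=\langle b,\Delta^n\Delta_y^lb\rangle$ defines a seminorm for all $n,l\geq0$. Put $G(n,l)=\|1\|_{n,l}^2$. The same lemma gives
\begin{equation}
\label{eq:norms}
\|\Delta1\|_{n,l}^2=G(n+2,l),\qquad\|y^j\|_{n,l}^2=\tau^{jn}G(n,l+j).
\end{equation}
The Cauchy-Schwarz inequality shows that $G$ is log-convex in each variable. Applied to $\Delta^21$ and $\Delta_y^N1$ with the seminorm $\|\cdot\|_{n,0}$, it also gives
\begin{equation}
\label{eq:CS}
G(n+2,N)^2\leq G(n+4,0)\,G(n,2N).
\end{equation}
Write $s_n=G(n,0)$, so that $\|\Delta^n1\|^2=s_{2n}$. If some $s_n$ vanishes, then so do all later terms, and there is nothing to prove. Otherwise the ratios $s_{n+1}/s_n$ increase to a limit $R\in(0,\infty]$. It is enough to show that $R\leq1$.

We first make an observation. Fix $l$, and suppose that $G(n,l)>0$ for large $n$ and that $G(n+2,l)/G(n,l)\rightarrow\infty$ as $n\rightarrow\infty$. We claim that
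\begin{equation}
\label{eq:dominant}
G(n+2,l)\sim c_N^2\,\tau^{Nn}\,G(n,l+N),
\end{equation}
where $\sim$ means that the ratio tends to~$1$. Indeed, the numbers $r_j=\|y^j\|_{n,l}$ are log-convex in~$j$ by~\eqref{eq:norms}, and so $r_j\leq r_0^{1-j/N}r_N^{j/N}$ for $0\leq j\leq N$. Our hypothesis says that $\|\Delta1\|_{n,l}/r_0\rightarrow\infty$. By the triangle inequality, this forces $r_N/r_0\rightarrow\infty$. Then $r_j/r_N\rightarrow0$ for $j<N$, so that $\|\Delta1\|_{n,l}\sim c_Nr_N$. This is~\eqref{eq:dominant}.

Suppose that $R=\infty$. Then~\eqref{eq:dominant} holds for $l=0$, and therefore
\[
G(n+2,N)/G(n,N)\sim\tau^{-2N}s_{n+4}/s_{n+2}\rightarrow\infty.
\]
Thus~\eqref{eq:dominant} holds for $l=N$ as well. The two cases give
\[
G(n+4,0)\sim c_N^2\,\tau^{N(n+2)}G(n+2,N),\qquad G(n,2N)\sim c_N^{-2}\,\tau^{-Nn}G(n+2,N).
\]
The right hand side of~\eqref{eq:CS} is then asymptotic to $\tau^{2N}$ times the left hand side. This is impossible because $\tau<1$.

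Hence $R<\infty$ and $s_n\leq s_0R^n$. It follows that
\[
G(n,j)=\langle\Delta^n1,\Delta_y^j1\rangle\leq s_0^{1/2}R^n\|\Delta_y^j1\|.
\]
By~\eqref{eq:norms} and the triangle inequality for $\|\cdot\|_{n,0}$, there is a constant $C$ with
\[
s_{n+2}^{1/2}\leq s_n^{1/2}+C(\tau R)^{n/2}.
\]
Divide by $s_n^{1/2}$ and let $n\rightarrow\infty$. Since $s_n^{1/n}\rightarrow R>\tau R$, we obtain $R\leq1$.
\end{proof}

\subsection{The kernel}

Let $H_1\subset H$ be the closed span of the vectors~$\Delta^n1$. Every finite linear combination of these vectors has a bounded orbit under~$\Delta$. By Lemma~\ref{lem:basic}, the operator $\Delta$ therefore extends to a positive contraction of~$H_1$.

\begin{proposition}
\label{prop:kernel}
The vector $1$ is orthogonal to the kernel of $\Delta$ in~$H_1$.
\end{proposition}

\begin{proof}
Let $w$ be the projection of $1$ to the kernel. By the spectral theorem, we have $(1-t\Delta)^n1\rightarrow w$ for every $t\in(0,1]$.

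We embed $H$ in the space of antilinear functionals on~$\A$ by $\xi\mapsto\langle\cdot,\xi\rangle$. The algebra $\A$ acts on this space by $(a\cdot\xi)(c)=\xi(c\rho(a))$. This action extends left multiplication by~\eqref{eq:adjoint}, and it is continuous for pointwise convergence.

Put $w_n=(1-\Delta)^n1$. Then $\|xw_n\|^2=\langle w_n,\Delta w_n\rangle\rightarrow0$. Hence $x\cdot w=0$, and in particular
\begin{equation}
\label{eq:kill1}
(\rho(x)x)\cdot w=0.
\end{equation}
Next put $P=x\rho(x)=\Delta1$. Its components $P_d$ lie in~$\A$ and have degrees $d\geq0$. By part~2 of Lemma~\ref{lem:basic},
\[
(1-\Delta)^n\Delta1=\sum_dP_d\,(1-q^{2d}\Delta)^n1.
\]
The left hand side tends to zero, so
\begin{equation}
\label{eq:kill2}
(x\rho(x))\cdot w=0.
\end{equation}

In case~(A), the elements in \eqref{eq:kill1} and~\eqref{eq:kill2} are coprime polynomials in~$X_k$, and thus $w=0$. In case~(B), the vector $w$ lies in the closure of the space of polynomials in the $X_k$ with $k\in K$. By~\eqref{eq:isometry}, each $X_k$ acts on this closure as an isometry. Every factor $1+q^{2p-1}X_k$ of $x\rho(x)$ is therefore injective on it, and~\eqref{eq:kill2} gives $w=0$.
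\end{proof}

\section{Traces from the spectrum generator}
\label{sec:construction}

\subsection{Realization on sequence spaces}

We identify a series $\xi=\sum\xi_\gamma X_\gamma$ with its family of coefficients. In this section, $\langle\cdot,\cdot\rangle$ denotes the standard inner product of~$\ell^2(\Gamma)$, and $\|\cdot\|_1$ is the norm of~$\ell^1(\Gamma)$. By~\eqref{eq:rho}, the space $\A S$ is stable under left multiplication by $\A$ and under right multiplication by~$\iota(\A)$.

Fix $k\in J$ and $\gamma\in\Gamma$, and put $t=(e_k,\gamma)$. We record the restriction of $\xi$ to the coset $\gamma+\ZZ e_k$ by the series
\[
\xi^\gamma(w)=\sum_{n\in\ZZ}\xi_{\gamma+ne_k}w^n.
\]
Let $U_k$ be the operator that multiplies each $\xi^\gamma$ by the function
\[
u_t(w)=w^{[-t]_+}\,\frac{\Psi(q^{|t|}w^{-1})}{\Psi(q^{|t|}w)}
\]
on the unit circle. This is the counterpart of the ratio of two quantum dilogarithms which defines mutation in the symplectic double.

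\begin{proposition}
\label{prop:U}
The operator $U_k$ is unitary on $\ell^2(\Gamma)$, restricts to a bijection of $\ell^1(\Gamma)$, and commutes with $X_\kappa$ for $\kappa\in\Gamma_0$. Let $\sd'=\mu_k^+\sd$ and $a\in\A(\sd)$. Then $aS(\sd)\in\ell^1(\Gamma)$ if and only if $a'S(\sd')\in\ell^1(\Gamma)$, and in this case
\[
U_k(aS(\sd))=a'S(\sd').
\]
\end{proposition}

\begin{proof}
We have $|u_t|=1$ on the unit circle because $\Psi$ has real coefficients. The Fourier coefficients of $u_t^{\pm1}$ have $\ell^1$-norm at most $\prod_p(1+q^{2p-1})/(1-q^{2p-1})$, independently of~$t$. Translation by $\Gamma_0$ does not change~$t$. The remaining statements follow from Lemma~\ref{lem:appendix}.
\end{proof}

\subsection{Construction of the trace}

The individual monomials of an element of $\A$ may act on $S$ with divergent results. For this reason, both parts of the next theorem need proof.

\begin{theorem}
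\label{thm:existence}
Suppose that the quiver of $\sd$ is in~$\mathcal{P}'$.
\begin{enumerate}
\item We have $\A S\subset\ell^1(\Gamma)$.
\item For all $a\in\A$ and $\xi,\eta\in\A S$, we have $\langle a\xi,\eta\rangle=\langle\xi,\eta\,\iota(a)\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enlarging the lattice as in~\eqref{eq:double} enlarges $\A$ and does not change~$S$. We may therefore assume that $\sd$ has full rank.

Part~2 says that $\langle abS,cS\rangle=\langle bS,c\rho(a)S\rangle$ for $b,c\in\A$. By Propositions \ref{prop:rho} and~\ref{prop:U}, part~1 is invariant under mutation, and so is the validity of part~2 for a given element~$a$. We use induction on~$|J|$. If $J$ is empty, then $S=1$, and both parts are immediate. Otherwise we may assume that there is a source $k$ such that the theorem holds for $\sd^\flat=\sd\setminus\{k\}$. Choose an admissible vector $m$ with $K=\{k\}$, and put $\sd'=\mu_k^+\sd$. Then $\sd'\setminus\{k\}=\sd^\flat$, so that $\A(\sd')\subset\A^\flat$. The series $S^\circ$ of Theorem~\ref{thm:S} equals~$S^\flat$.

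1. Let $a\in\A$, and put $f=a'S^\flat$. By induction, $f\in\ell^1(\Gamma)$. The support of $f$ lies in finitely many translates of~$C(\sd^\flat)$. On this set the function $t=(e_k,\gamma)$ is bounded below, because $k$ is a source, and the degree takes finitely many values. Thus the difference between the highest and lowest exponents of the Laurent polynomial $f^\gamma$ is bounded independently of~$\gamma$.

By Lemma~\ref{lem:appendix}, we have $(aS)^\gamma=\Psi(q^{|t|}w)f^\gamma/\pi_t$, where the polynomial $\pi_t$ divides $f^\gamma$ and equals $1$ for $t\geq0$. Only finitely many negative values of $t$ occur. For each of them, division by $\pi_t$ is a linear map on a finite-dimensional space, once we shift $f^\gamma$ by a power of~$w$. Hence $\|f^\gamma/\pi_t\|_1\leq C\|f^\gamma\|_1$ for a constant~$C$. The coefficients of $\Psi(q^{|t|}w)$ have $\ell^1$-norm at most $\prod_p(1-q^{2p-1})^{-1}$. Summing over cosets gives $aS\in\ell^1(\Gamma)$.

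2. Let $\mathcal{G}$ be the set of $a\in\A$ for which the identity holds for all $\xi$ and~$\eta$. It is a subalgebra.

Since $S=\Psi(X_k)S^\flat$ and $X_k\in\A^\flat$, the homogeneous components of an element of $\A S$ lie in~$\A^\flat S^\flat$. Components of different degrees are orthogonal. If $a\in\A$ is homogeneous, we can therefore apply the inductive hypothesis in each degree and add the results. This shows that $a\in\mathcal{G}$.

The same argument works for $\sd'$. Indeed, we have $S(\sd')=S^\flat\Psi(X_k^{-1})$ and $S^\flat X_k^{-j}=\rho^\flat(X_k^j)S^\flat$, so the components of an element of $\A(\sd')S(\sd')$ again lie in~$\A^\flat S^\flat$. Hence $a\in\mathcal{G}$ whenever $a'$ is homogeneous.

Lemma~\ref{lem:admissible} gives $\rho(x)'=x^{-1}$. It follows that $x$, $\rho(x)$, and $X_k$ all lie in~$\mathcal{G}$. Now let $a\in\A$ be arbitrary, and let $r$ be large. Apply Lemma~\ref{lem:localization} to $\sd$ with the vector $m$, and to $\sd'$ with the vector~$-m$. It shows that $ax^r$ is a sum of homogeneous elements of~$\A$, and that $a'x^{-r}$ is a sum of homogeneous elements of~$\A(\sd')$. Thus $ax^r$ and $a\rho(x)^r$ lie in~$\mathcal{G}$. By coprimality, there are polynomials $g$ and $h$ in $X_k$ such that $1=x^r\rho(x)^rg+\rho(x)^rx^rh$. Therefore
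\[
a=(ax^r)\,\rho(x)^rg+(a\rho(x)^r)\,x^rh\in\mathcal{G}.\qedhere
\]
\end{proof}

\subsection{Properties}

Choose a splitting $\Gamma=\Gamma_0\oplus\Gamma_1$, and identify $\Gamma_1$ with $\Gamma/\Gamma_0$. For $z\in Z$, the assignment $X_{\kappa+\gamma}\mapsto z(\kappa)X_\gamma$ ($\kappa\in\Gamma_0$, $\gamma\in\Gamma_1$) defines a contraction $p_z:\ell^1(\Gamma)\rightarrow\ell^2(\Gamma/\Gamma_0)$ with dense image. We put
\[
\langle\xi,\eta\rangle_z=\langle p_z\xi,p_z\eta\rangle=\sum_{\kappa\in\Gamma_0}z(\kappa)\langle X_\kappa\xi,\eta\rangle.
\]

\begin{corollary}
\label{cor:Tz}
Suppose that the quiver of $\sd$ is in~$\mathcal{P}'$. Then the series~\eqref{eq:index} converges absolutely, is continuous in~$z$, and is invariant under mutation. It satisfies
\[
T_z(b\rho(a))=\langle aS,bS\rangle_z,\qquad T_z(X_\kappa a)=z(\kappa)T_z(a).
\]
In particular, $T_z$ is a positive trace.
\end{corollary}

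\begin{proof}
The series is $\langle S,aS\rangle_z$, and its terms have absolute sum at most $\|S\|_1\|aS\|_1$. Proposition~\ref{prop:U} shows that $U_k$ preserves $\langle\cdot,\cdot\rangle_z$, which gives invariance. The first identity follows from Theorem~\ref{thm:existence} with $\xi=X_\kappa S$ and $\eta=bS$. The second follows by shifting the summation variable.
\end{proof}

\section{Classification of positive traces}
\label{sec:descent}

\subsection{Construction of the descent map}

We return to an arbitrary positive trace $T$ and an admissible vector, with the notation of Section~\ref{sec:traces}. For $a\in\A^\flat$ and large~$n$, Lemma~\ref{lem:localization} shows that
\[
v_n(a)=ax^n\rho(x)^n
\]
lies in~$\A$. If $a$ has degree $d$, then
\begin{equation}
\label{eq:shift}
\Delta v_n(a)=q^{2d}v_{n+1}(a).
\end{equation}
Since $\rho(x)\Theta=\Theta x^{-1}$, we also have the following identities of series, for $a\in\A^\flat$ and $c\in\A$:
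\begin{equation}
\label{eq:series}
v_n(a)\Theta=a\sum_{d\geq0}q^{2nd}\Theta_d,\qquad((\Delta c)\Theta)_d=q^{2d}(c\Theta)_d.
\end{equation}
Each $(c\Theta)_d$ is an element of~$\A^\flat$.

\begin{lemma}
For every $a\in\A^\flat$, the sequence $v_n(a)$ converges in~$H$.
\end{lemma}

\begin{proof}
We may assume that $a$ is homogeneous. By~\eqref{eq:shift} and part~3 of Lemma~\ref{lem:basic}, it suffices to show that the sequence is bounded. Choose $r$ with $ax^r\in\A$, and put $b=x^rax^r$. Then $v_{n+r}(a)=ax^r(\Delta^n1)\rho(x^r)$. As $b$ is homogeneous, $\Delta_b$ commutes with~$\Delta$. Part~1 of Lemma~\ref{lem:basic} now gives
\[
\|v_{n+r}(a)\|^2=\|b\,\Delta^n1\|^2=\langle\Delta^{2n}1,\Delta_b1\rangle\leq\|\Delta^{2n}1\|\,\|\Delta_b1\|.
\]
This is bounded by Proposition~\ref{prop:bounded}.
\end{proof}

\begin{definition}
We write $v(a)$ for the limit of $v_n(a)$. The \emph{descent} of $T$ is the linear function on $\A^\flat$ given by $T^\flat(a)=\langle v(1),v(a)\rangle$.
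\end{definition}

Let $a,c\in\A$, and let $b\in\A^\flat$ have degree~$d$. Passing to the limit in \eqref{eq:adjoint} and~\eqref{eq:shift}, we find
\begin{equation}
\label{eq:limits}
\langle v(ab),c\rangle=\langle v(b),c\rho(a)\rangle,\qquad\langle v(b),\Delta c\rangle=q^{2d}\langle v(b),c\rangle.
\end{equation}
Now take $c=v_n(b')$ in the second identity, with $b'$ homogeneous, and use~\eqref{eq:shift}. In the limit, this shows that $v(b)$ and $v(b')$ are orthogonal if their degrees differ.

\begin{lemma}
\label{lem:component}
Let $c\in\A$, and let $d$ be a rational number.
\begin{enumerate}
\item Let $f$ be a real polynomial such that $f(q^{2d})=1$, and such that $f(q^{2i})=0$ for each of the finitely many degrees $i<d$ occurring in~$c\Theta$. Then $q^{-2dn}\Delta^nf(\Delta)c\rightarrow v((c\Theta)_d)$.
\item If $b\in\A^\flat$ has degree $d$, then $\langle v(b),c\rangle=\langle v(b),v((c\Theta)_d)\rangle$.
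\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $g=f(\Delta)c$. By~\eqref{eq:series}, the series $g\Theta$ has no components of degree less than~$d$, and $(g\Theta)_d=(c\Theta)_d$. Since $\Theta_0=1$, the same two statements hold with $g$ in place of~$g\Theta$. For large~$n$, we therefore have
\[
q^{-2dn}\Delta^ng=q^{-2dn}x^ng\rho(x)^n=\sum_{i\geq d}q^{2(i-d)n}v_n(g_i).
\]
This sum is finite, and it tends to $v(g_d)$.

2. By~\eqref{eq:limits}, we have $\langle v(b),c\rangle=\langle v(b),q^{-2dn}\Delta^nf(\Delta)c\rangle$ for every~$n$. Now apply part~1.
\end{proof}

\subsection{Properties}

\begin{theorem}
\label{thm:descent}
The descent has the following properties.
\begin{enumerate}
\item We have $T^\flat(c\rho^\flat(a))=\langle v(a),v(c)\rangle$ for $a,c\in\A^\flat$. In particular, $T^\flat$ is a positive trace on~$\A^\flat$.
\item For every $a\in\A$, we have
\[
T(a)=\sum_{d\geq0}T^\flat\big((a\Theta)_d\,\rho^\flat(\Theta_d)\big).
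\]
In particular, $T$ is determined by~$T^\flat$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We prove that, for all $a,b,c\in\A^\flat$,
\begin{equation}
\label{eq:flatadjoint}
\langle v(ab),v(c)\rangle=\langle v(b),v(c\rho^\flat(a))\rangle.
\end{equation}
The statement is the case $b=1$.

Suppose first that $a$ lies in $\A$ and that $a$, $b$, and $c$ are homogeneous. Let $d$ be the degree of~$b$. Both sides vanish by orthogonality unless $c\rho^\flat(a)$ has degree~$d$, so assume that it does. By Lemma~\ref{lem:admissible} and~\eqref{eq:series}, the series
\[
v_n(c)\rho(a)\Theta=v_n(c)\Theta\rho^\flat(a)=\sum_{i\geq0}q^{2ni}\,c\,\Theta_i\,\rho^\flat(a)
\]
has component $c\rho^\flat(a)$ in degree~$d$. Thus \eqref{eq:limits} and Lemma~\ref{lem:component} give
\[
\langle v(ab),v_n(c)\rangle=\langle v(b),v_n(c)\rho(a)\rangle=\langle v(b),v(c\rho^\flat(a))\rangle,
\]
and we may let $n\rightarrow\infty$.

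The elements $a$ satisfying~\eqref{eq:flatadjoint} for all $b$ and $c$ form a subalgebra of~$\A^\flat$. We have just seen that it contains the homogeneous elements of~$\A$, including~$x$. Replacing $b$ by $x^{-1}b$ and $c$ by $cx$ in the identity for~$x$ shows that it contains~$x^{-1}$. By Lemma~\ref{lem:localization}, it is all of~$\A^\flat$.

2. Let $\nu$ be the spectral measure of the vector $1$ for the positive contraction $\Delta$ of~$H_1$. For an integer $d\geq0$, apply part~1 of Lemma~\ref{lem:component} with $c=1$ and
\[
f(t)=\prod_{i=0}^{d-1}\frac{t-q^{2i}}{q^{2d}-q^{2i}}.
\]
The sequence $q^{-2dn}\Delta^nf(\Delta)1$ converges, so it is bounded. Hence the restriction of $\nu$ to $(q^{2d},1]$ is concentrated on the zeros of~$f$. The limit of the sequence, which is~$v(\Theta_d)$, is then the projection of $1$ to the eigenspace for~$q^{2d}$. Since $d$ is arbitrary and $\nu(\{0\})=0$ by Proposition~\ref{prop:kernel}, we obtain
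\[
1=\sum_{d\geq0}v(\Theta_d)
\]
in~$H$. Lemma~\ref{lem:component} now gives
\[
T(a)=\langle1,a\rangle=\sum_{d\geq0}\langle v(\Theta_d),v((a\Theta)_d)\rangle,
\]
and part~1 identifies the terms.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thm:classification}
Let $\sd$ be a reducible seed.
\begin{enumerate}
\item The map $\mu\mapsto\int_ZT_z\,d\mu(z)$ is a bijection from the finite positive Borel measures on~$Z$ to the positive traces on~$\A$.
\item For every $z\in Z$, the space $p_z(\A S)$ is dense in $\ell^2(\Gamma/\Gamma_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the number of steps in Definition~\ref{def:reducible}. Note that $\Gamma$ and $Z$ do not change during these steps.

If $\sd$ is trivial, then $\A$ is the whole quantum torus, $S=\prod_j\Psi(X_j)$ is central, and $\rho=\iota$. A positive trace satisfies $T(ab)=T(ba)$, because $\rho^2$ is the identity. Hence
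\[
T(X_\gamma)=T(X_\delta X_\gamma X_{-\delta})=q^{2(\delta,\gamma)}T(X_\gamma)
\]
for all $\delta$, and $T(X_\gamma)=0$ for $\gamma\notin\Gamma_0$. The function $\kappa\mapsto T(X_\kappa)$ on $\Gamma_0$ is positive definite. By Bochner's theorem, it is the Fourier transform of a unique finite positive measure on~$Z$. On the other hand, $T_z$ vanishes on $X_\gamma$ for $\gamma\notin\Gamma_0$, and
\[
T_z(X_\kappa)=z(\kappa)\prod_j|\Psi(z(e_j))|^2.
\]
The product is a continuous and strictly positive function of~$z$, so part~1 follows. Part~2 holds because $p_z(S)$ is a nonzero multiple of~$X_0$.

Both parts are invariant under mutation, by Proposition~\ref{prop:rho}, Proposition~\ref{prop:U}, and Corollary~\ref{cor:Tz}.

It remains to pass from $\sd^\flat$ to $\sd$ for an admissible vector. Let $a\in\A^\flat$ be homogeneous. By~\eqref{eq:series},
\[
v_n(a)S=\sum_{d\geq0}q^{2nd}\,a\,\Theta_dS^\flat.
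\]
The terms have disjoint supports, and the left hand side lies in $\ell^1(\Gamma)$ for large $n$ by Theorem~\ref{thm:existence}. Dominated convergence therefore gives
\begin{equation}
\label{eq:l1limit}
\|v_n(a)S-aS^\flat\|_1\rightarrow0.
\end{equation}
By linearity, this holds for all $a\in\A^\flat$. Thus the closure of $p_z(\A S)$ contains $p_z(\A^\flat S^\flat)$, which proves part~2.

Let $T_z^\flat$ denote the trace~\eqref{eq:index} for the seed~$\sd^\flat$. Since $|\langle\xi,\eta\rangle_z|\leq\|\xi\|_1\|\eta\|_1$, it follows from~\eqref{eq:l1limit} and Corollary~\ref{cor:Tz} that the descent of $\int T_z\,d\mu$ is
\[
a\mapsto\lim_{n\rightarrow\infty}\int_Z\langle v_n(1)S,v_n(a)S\rangle_z\,d\mu(z)=\int_ZT_z^\flat(a)\,d\mu(z).
\]
Now let $T$ be any positive trace on~$\A$. By Theorem~\ref{thm:descent} and induction, its descent is $\int T_z^\flat\,d\mu$ for a unique~$\mu$. Then $T$ and $\int T_z\,d\mu$ are positive traces with the same descent, so they are equal by Theorem~\ref{thm:descent}. No other measure can represent~$T$, since it would also represent the descent.
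\end{proof}

By part~2, the map $a\mapsto p_z(aS)$ identifies the Hilbert space of $T_z$ with $\ell^2(\Gamma/\Gamma_0)$. In particular, $T_z\neq0$. Since $T_z(a)=\langle1,a\rangle$, this implies $T_z(1)>0$.

\begin{corollary}
\label{cor:irreducible}
Let $\sd$ be reducible, and let $z\in Z$.
\begin{enumerate}
\item A positive trace with $T(X_\kappa a)=z(\kappa)T(a)$ for all $\kappa\in\Gamma_0$ and $a\in\A$ is a multiple of~$T_z$.
\item Let $B$ be a bounded self-adjoint operator on the Hilbert space of~$T_z$. Suppose that $B$ commutes weakly with the actions of~$\A$, meaning that $\langle B(ab),c\rangle=\langle Bb,c\rho(a)\rangle$ for all $a,b,c\in\A$. Then $B$ is a scalar.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Write $T=\int T_{z'}\,d\mu(z')$, and put $c=X_\kappa-z(\kappa)$. Since $\rho(X_\kappa)=X_{-\kappa}$, we have
\[
0=T(c\rho(c))=\int_Z|z'(\kappa)-z(\kappa)|^2\,T_{z'}(1)\,d\mu(z').
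\]
This holds for every $\kappa$, so $\mu$ is concentrated at~$z$.

2. After adding a scalar, we may assume that $B\geq0$. The function $T(c)=\langle B1,c\rangle$ satisfies $T(c\rho(a))=\langle Ba,c\rangle$, and so it is a positive trace. The element $X_\kappa$ acts on the Hilbert space by~$z(\kappa)$, so part~1 gives $T=\lambda T_z$ for some~$\lambda$. Hence $\langle Ba,c\rangle=\lambda\langle a,c\rangle$ for all $a$ and~$c$.
\end{proof}

Theorem~\ref{thm:main} follows by combining Proposition~\ref{prop:reducible}, Corollary~\ref{cor:Tz}, Theorem~\ref{thm:classification}, and Corollary~\ref{cor:irreducible}. Theorem~\ref{thm:introdisk} is the special case described at the end of Section~\ref{sec:varieties}.

\appendix
\section{Derivation of the intertwining formula}
\label{app:mutation}

We keep the notation $\xi^\gamma(w)$ and $t=(e_k,\gamma)$ from Section~\ref{sec:construction}. Put
\[
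\pi_t(w)=\prod_{p=1}^{[-t]_+}(1+q^{t+2p-1}w).
\]
The exponents of $q$ in this product are symmetric about zero. Together with the definition of~$\Psi$, this gives
\begin{equation}
\label{eq:pi}
\pi_t(w)=w^{[-t]_+}\pi_t(w^{-1}),\qquad\Psi(q^{|t|}w)=\pi_t(w)\Psi(q^tw).
\end{equation}

\begin{lemma}
\label{lem:appendix}
Suppose that $\sd$ has a reddening sequence, and let $\sd'=\mu_k^+\sd$. Let $a\in\A(\sd)$, and put $f=a'S^\circ$, with $S^\circ$ as in Theorem~\ref{thm:S}. Then $f^\gamma=\pi_th$ for a Laurent polynomial $h(w)$, and
\[
(aS(\sd))^\gamma=\Psi(q^{|t|}w)\,h(w),\qquad(a'S(\sd'))^\gamma=w^{[-t]_+}\,\Psi(q^{|t|}w^{-1})\,h(w).
\]
\end{lemma}

\begin{proof}
The cone $C(\sd)$ contains $e_k$, while $C(\sd')$ contains~$-e_k$, and the generators of each cone are linearly independent. A translate of $C(\sd)\cap C(\sd')$ therefore meets any coset of $\ZZ e_k$ in a finite set. Hence $f^\gamma$ is a Laurent polynomial.

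On the coset $\gamma+\ZZ e_k$, left multiplication by $X_k$ acts as~$q^tw$, right multiplication by $X_k$ acts as~$q^{-t}w$, and right multiplication by $X_k^{-1}$ acts as~$q^tw^{-1}$. Theorem~\ref{thm:S} gives $aS(\sd)=\Psi(X_k)f$ and $a'S(\sd')=f\Psi(X_k^{-1})$. Thus
\begin{equation}
\label{eq:cosets}
(aS(\sd))^\gamma=\Psi(q^tw)f^\gamma,\qquad(a'S(\sd'))^\gamma=\Psi(q^tw^{-1})f^\gamma,
\end{equation}
as Laurent series in $w$ and in $w^{-1}$, respectively. This proves the lemma for $t\geq0$.

Suppose that $t<0$. Apply Theorem~\ref{thm:S} to the seed $\mu_k^-\sd$, whose mutation by $\mu_k^+$ is~$\sd$. It gives $S(\sd)=S^{\circ\circ}\Psi(X_k)$, where $S^{\circ\circ}$ has finite support on every coset of~$\ZZ e_k$. Hence $(aS(\sd))^\gamma=\Psi(q^{|t|}w)h$ for a Laurent polynomial~$h$. Comparing this with \eqref{eq:cosets} and~\eqref{eq:pi}, we find $f^\gamma=\pi_th$. Using~\eqref{eq:pi} once more, we obtain
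\[
(a'S(\sd'))^\gamma=\Psi(q^tw^{-1})\,w^{|t|}\,\pi_t(w^{-1})\,h=w^{|t|}\,\Psi(q^{|t|}w^{-1})\,h.\qedhere
\]
\end{proof}

\end{document}
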